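\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ep}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Schur rigidity in $Gr(m,n)$]{A short proof of the Schur rigidity of Schubert varieties in $Gr(m,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong proved that if every part of a partition $\ba$ and of its conjugate is repeated, then Schubert varieties are the only irreducible subvarieties of $Gr(m,n)$ representing a multiple of $[\sigma_{\ba}]$. We give a direct proof, which uses Kleiman's transversality theorem, linear algebra and a dimension count.
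\end{abstract}

\maketitle

\section{Introduction}

Write $Gr(m,n)$ for the variety of $m$-dimensional subspaces of $V=\BC^n$, and put $\ell=n-m$. A partition $\ba=(a_1,\dots,a_m)$ with $\ell\ge a_1\ge\dots\ge a_m\ge0$ and a complete flag $V_\bullet$ determine the Schubert variety
$$\sigma_{\ba}=\{E\in Gr(m,n) \mid \dim(E\cap V_{\ell+s-a_s})\ge s \text{ for } 1\le s\le m\}.$$
It is called {\it Schur rigid} if its translates are the only irreducible subvarieties whose homology class lies in $\BZ[\sigma_{\ba}]$.

The study of this property goes back to Walters \cite{W} and Bryant \cite{B}. Hong treated smooth Schubert varieties in \cite{Ho1} and then proved the following in \cite{Ho2}. Exponents count repetitions of the distinct nonzero parts.

\begin{mainthm}
If a partition $\ba=(p_1^{q_1},\dots,p_r^{q_r})$ and its conjugate $\ba'=({p'_1}^{q'_1},\dots,{p'_r}^{q'_r})$ satisfy $q_i\ge2$ and $q'_i\ge2$ for every $i$, then $\sigma_{\ba}$ is Schur rigid.
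\end{mainthm}

Hong's proof compares two differential systems by a highest weight computation. It then integrates one of them by induction, using foliations and the rigidity of smooth Schubert varieties. Robles and The \cite{RT} extended the theorem by means of Lie algebra cohomology, and their condition is sharp (\cite{R}, \cite{CR}). For the class $[\sigma_{\ba}]$ itself, Coskun \cite{C} and Liu \cite{L1} gave algebro-geometric arguments; Liu finds the members of the flag one at a time, by induction on hyperplane sections and projections. The corresponding statement for multiples of $[\sigma_{\ba}]$, which includes the existence of the subspace in Proposition \ref{corner} below, is in Liu's thesis \cite{L2}. We know that result only through its statement in \cite[\S3]{LSY}.

In this paper we give a proof that has no induction and no division into cases, and that assumes no earlier rigidity theorem. Let $X$ represent a multiple of $[\sigma_{\ba}]$. Transversality controls how the conormal space $N_E\subset E\otimes E^\perp$ of $X$ meets subspaces of the form $A\otimes B$ (Section 2). It follows that each corner of the Young diagram gives a subspace $K_E\otimes L_E$ of $N_E$. The pairs $(v,f)\in K_E\times L_E$ sweep out a variety $\Lambda\subset V\times V^*$ of dimension at most $n$. The key point is that {\it two general points of $\Lambda$ come from one and the same $E$}. Hence every $L_E$ annihilates every $K_{E'}$, and the span of the $K_E$ is a member of the required flag (Section 3). These subspaces are nested, which gives the Theorem (Section 4).

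Several ingredients are borrowed. That the class of $X$ constrains its tangent spaces pointwise is the starting point of \cite{W} and \cite{B}, and Lemma \ref{count} is a form of this principle. Working with one corner at a time follows \cite{L1}. Passing from conormal vectors of rank one to a conormal variety is the idea behind the theory of coisotropic hypersurfaces of Gelfand, Kapranov and Zelevinsky \cite{GKZ}; see also \cite{KM} and \cite{P}. Lemma \ref{pencil} is classical. What we add is the direct construction of $K_E\otimes L_E$ and the two-point count, which replace the two halves of Hong's proof.

\section{Conormal spaces}

\subsection{Schubert varieties}

Let $W^\perp\subset V^*$ denote the annihilator of a subspace $W\subset V$. The cotangent space of $Gr(m,n)$ at $E$ is $E\otimes E^\perp$. For curves $E(t)$, $v(t)\in E(t)$ and $f(t)\in E(t)^\perp$, its pairing with the tangent space is
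\begin{equation}\label{pairing}
\langle v\otimes f,\dot E\rangle=f(\dot v)=-\dot f(v).
\end{equation}
Two submanifolds are transversal at a common point exactly when their conormal spaces there intersect in zero. We will use three standard facts (\cite[\S9.4]{F}, \cite[Lectures 14 and 16]{H}, \cite{K}).

\smallskip
(S1) Put $\ba^*=(\ell-a_m,\dots,\ell-a_1)$. Then $[\sigma_{\ba}]\cdot[\sigma_{\ba^*}]=1$. If $a_s+b_{m+1-s}>\ell$ for some $s$, then $[\sigma_{\ba}]\cdot[\sigma_{\bb}]=0$.

\smallskip
(S2) For fixed $W$ and $e$, the locus $\{E\mid\dim(E\cap W)=e\}$ is smooth, with conormal space $(E\cap W)\otimes(E+W)^\perp$ at $E$. So this space is conormal to every submanifold on which $\dim(E\cap W)$ is constant.

\smallskip
(S3) (Kleiman) Let $X,S\subset Gr(m,n)$ be irreducible subvarieties with smooth dense open subsets $X',S'$. For general $g\in GL(V)$, the intersection $X'\cap gS'$ is transversal and is dense in $X\cap gS$. In particular it is empty if and only if $[X]\cdot[S]=0$.

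\subsection{Subvarieties representing a multiple of a Schubert class}

From now on $X\subset Gr(m,n)$ is an irreducible subvariety with $[X]=c[\sigma_{\ba}]$, so that $c>0$. Its conormal space at a smooth point $E$ is denoted by $N_E$.

The Young diagram of $\ba$ consists of the boxes $(s,t)$ with $1\le t\le a_s$. For $0\le i\le m$ and $0\le j\le\ell$, put
$$h(i,j)=\sharp\{(s,t)\mid s>i,\ j<t\le a_s\}.$$
This is the number of boxes left after deleting the first $i$ rows and the first $j$ columns.

\begin{lem}\label{count}
There is a smooth dense open subset $X^\circ\subset X$ such that the following hold for all $E\in X^\circ$ and all $i,j$. Here $A\subset E$ and $B\subset E^\perp$ denote subspaces of codimensions $i$ and $j$.

{\rm(1)} If $h(i,j)>0$, then $N_E\cap(A\otimes B)\ne0$ for all $A$ and $B$.

{\rm(2)} $\dim N_E\cap(A\otimes B)\le h(i,j)$ for general $A$ and $B$.
\end{lem}

\begin{proof}
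(1) Let $E$ be any smooth point. Choose $W\subset V$ with $E\cap W=A$ and $(E+W)^\perp=B$. Then
$$S=\{E'\mid\dim(E'\cap W)\ge m-i\}$$
is a Schubert variety of type $((\ell-j)^{m-i})$. Since $h(i,j)>0$ means $a_{i+1}>j$, (S1) gives $[X]\cdot[S]=0$. If $N_E\cap(A\otimes B)=0$, then $X$ and $S$ are transversal at $E$ by (S2). Hence $X$ meets $gS$ for all $g$ near the identity, contrary to (S3).

(2) By (S1) and (S3), there is a flag $V_\bullet$ for which the open cell of $\sigma_{\ba^*}$ meets $X$ transversally at a smooth point $E$. Put $W_s=V_{m+1-s+a_s}$. On the cell, the intersection with $W_s$ has constant dimension $m+1-s$. So we can choose bases $e_1,\dots,e_m$ of $E$ and $\ep_1,\dots,\ep_\ell$ of $E^\perp$ with
$$E\cap W_s=\langle e_s,\dots,e_m\rangle,\qquad (E+W_s)^\perp=\langle\ep_t\mid t>a_s\rangle .$$
By (S2), the space $M=\langle e_s\otimes\ep_t\mid t>a_s\rangle$ is conormal to the cell, so $N_E\cap M=0$. For $A=\langle e_s\mid s>i\rangle$ and $B=\langle\ep_t\mid t>j\rangle$, the subspace $M\cap(A\otimes B)$ has codimension $h(i,j)$ in $A\otimes B$. This proves the inequality for one triple $(E,A,B)$. The triples with $E$ a smooth point form an irreducible variety, so by semicontinuity it holds for a general triple.
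\end{proof}

\begin{defn}
Put $a_{m+1}=0$. A box $(k,p)$ is a {\it corner} of $\ba$ if $a_k=p>a_{k+1}$. We call the corner {\it thick} if $k\ge2$, $a_{k-1}=p$ and $a_{k+1}\le p-2$.
\end{defn}

At a thick corner we have
\begin{equation}\label{thick}
h(k-i,p-j)=ij\qquad\text{for } 0\le i,j\le2 .
\end{equation}

\begin{exam}
The partition $(5,5,2,2)$ has the thick corners $(2,5)$ and $(4,2)$. On the left, $\bullet$ marks the boxes counted by $h(0,3)=4$, as in \eqref{thick}. On the right it marks the hook joining the two corners, counted by $h(1,1)=6$.
$$\begin{array}{ccccc}
\circ&\circ&\circ&\bullet&\bullet\\
\circ&\circ&\circ&\bullet&\bullet\\
\circ&\circ\\
\circ&\circ
\end{array}
\qquad\qquad
\begin{array}{ccccc}
\circ&\circ&\circ&\circ&\circ\\
\circ&\bullet&\bullet&\bullet&\bullet\\
\circ&\bullet\\
\circ&\bullet
\end{array}$$
\end{exam}

\section{Rigidity at a corner}

\subsection{Conormal vectors of rank one}

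In this subsection $E\in X^\circ$ is fixed. A {\it block of size $(k,p)$} is a subspace $K\otimes L\subset N_E$, where $K\subset E$ has dimension $k$ and $L\subset E^\perp$ has dimension $p$.

\begin{lem}\label{pencil}
Let $\xi,\eta:U\to U'$ be linearly independent linear maps such that $\xi(u)$ and $\eta(u)$ are linearly dependent for every $u\in U$. Then $\xi$ and $\eta$ have rank one and the same image.
\end{lem}

\begin{proof}
The coordinates $x_i$ of $\xi$ and $y_i$ of $\eta$ are linear forms with $x_iy_j=x_jy_i$. Suppose that two of the $x_i$, say $x_1$ and $x_2$, are independent. Then $x_1y_2=x_2y_1$ gives $y_1=\lambda x_1$ for a constant $\lambda$, and hence $\eta=\lambda\xi$, which is excluded. So the image of $\xi$ is a line. This line contains $\eta(u)$ for all $u\notin\ker\xi$, hence for all $u$.
\end{proof}

\begin{lem}\label{exist}
If $(k,p)$ is a thick corner, then $N_E$ contains a block of size $(k,p)$.
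\end{lem}

\begin{proof}
Take general bases $e_1,\dots,e_m$ of $E$ and $\ep_1,\dots,\ep_\ell$ of $E^\perp$, so that Lemma \ref{count}(2) applies to all coordinate subspaces. For $s\le k$ and $t\le p$, put
$$A=\langle e_{k+1},\dots,e_m\rangle,\quad A_s=A+\BC e_s,\quad
B=\langle\ep_{p+1},\dots,\ep_\ell\rangle,\quad B_t=B+\BC\ep_t .$$
By Lemma \ref{count} and \eqref{thick}, there is a nonzero $\xi_{st}\in N_E\cap(A_s\otimes B_t)$, while
\begin{equation}\label{zero}
N_E\cap(A\otimes B_t)=0,\qquad N_E\cap(A_s\otimes B)=0 .
\end{equation}

Let $s\ne s'$. By \eqref{zero}, $\xi_{st}$ and $\xi_{s't}$ are independent. Since $h(k-2,p-1)=2$, they span $N_E\cap((A_s+A_{s'})\otimes B_t)$. Regard them as maps $(A_s+A_{s'})^*\to B_t$. The kernel of a nonzero $u\in(A_s+A_{s'})^*$ has codimension $k-1$ in $E$, so $N_E\cap(\ker u\otimes B_t)\ne0$ by Lemma \ref{count}(1). In other words, a nontrivial combination of $\xi_{st}$ and $\xi_{s't}$ vanishes at $u$. By Lemma \ref{pencil}, both tensors are decomposable, with the same second factor.

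The same argument with $E$ and $E^\perp$ interchanged shows that $\xi_{st}$ and $\xi_{st'}$ have the same first factor. Thus $\xi_{st}$ is a nonzero multiple of $v_s\otimes f_t$, where $v_s\in A_s\setminus A$ and $f_t\in B_t\setminus B$ by \eqref{zero}. So $v_1,\dots,v_k$ are independent, $f_1,\dots,f_p$ are independent, and their spans give a block.
\end{proof}

\begin{lem}\label{nest}
Let $(k,p)$ and $(k',p')$ be equal or consecutive corners, with $k\le k'$. If $K\otimes L$ and $K'\otimes L'$ are blocks of these sizes, then $K\subset K'$ and $L'\subset L$. In particular, a block of size $(k,p)$ is unique.
\end{lem}

\begin{proof}
Take general $A\subset E$ and $B\subset E^\perp$ of codimensions $k-1$ and $p'-1$. The subspaces
$$(K\cap A)\otimes(L\cap B)\qquad\text{and}\qquad(K'\cap A)\otimes(L'\cap B)$$
have dimensions $p-p'+1$ and $k'-k+1$. They lie in $N_E\cap(A\otimes B)$, whose dimension is at most $h(k-1,p'-1)=(p-p')+(k'-k)+1$. So their intersection $(K\cap K'\cap A)\otimes(L\cap L'\cap B)$ is nonzero. As $A$ and $B$ are general, $\dim(K\cap K')\ge k$ and $\dim(L\cap L')\ge p'$.
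\end{proof}

\subsection{The fixed subspace}

Let $(k,p)$ be a thick corner, and let $K_E\otimes L_E$ be the unique block of size $(k,p)$ at $E\in X^\circ$. The graph of $E\mapsto(K_E,L_E)$ is defined by the closed condition $K\otimes L\subset N_E$ and projects bijectively onto $X^\circ$. After shrinking $X^\circ$, we may therefore assume that this map is a morphism, for every thick corner.

\begin{prop}\label{corner}
The subspace $F=\sum_{E\in X^\circ}K_E$ of $V$ has dimension $\ell+k-p$, and $\dim(E\cap F)\ge k$ for all $E\in X$.
\end{prop}

\begin{proof}
Consider the vector bundle
$$Z=\{(E,v,f)\mid E\in X^\circ,\ v\in K_E,\ f\in L_E\},$$
and let $\Lambda$ be the closure of its image in $V\times V^*$. It is irreducible.

\smallskip
{\bf Claim 1.} {\it $\dim\Lambda\le n$.}

Let $Y$ be the closure of the image of $Z$ in $V$. Since $v\otimes f\in N_E$, \eqref{pairing} gives $f(\dot v)=0$ for every tangent vector $(\dot E,\dot v,\dot f)$ of $Z$. At a general point of $Z$, the variety $Y$ is smooth at $v$ and the vectors $\dot v$ fill $T_vY$. So $(v,f)$ lies in the conormal bundle of the smooth locus of $Y$, which has dimension $n$.

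\smallskip
{\bf Claim 2.} {\it The following map is dominant:}
$$\Phi:Z\times_{X^\circ}Z\to\Lambda\times\Lambda,\qquad(E,v_1,f_1,v_2,f_2)\mapsto(v_1,f_1,v_2,f_2).$$

By Claim 1, it is enough to find a point where $d\Phi$ has rank at least $2n$. Fix $E\in X^\circ$, and take general $A\subset E$ and $B\subset E^\perp$ of codimensions $k-2$ and $p-2$. Choose bases $v_1,v_2$ of $K_E\cap A$ and $f_1,f_2$ of $L_E\cap B$, and put
$$R=\langle v_1,v_2\rangle\otimes B+A\otimes\langle f_1,f_2\rangle\ \subset\ A\otimes B .$$
Then
$$\dim R=2(\ell-p+2)+2(m-k+2)-4=2(n-k-p)+4,$$
and $\dim(R\cap N_E)\le h(k-2,p-2)=4$. Hence $R$ imposes at least $2(n-k-p)$ independent linear conditions on $T_EX$.

A vector in the kernel of $d\Phi$ at $(E,v_1,f_1,v_2,f_2)$ has $\dot v_i=0$ and $\dot f_i=0$. So it is determined by $\dot E\in T_EX$, and $\dot E$ is annihilated by $R$, by \eqref{pairing}. The kernel therefore has dimension at most $\dim X-2(n-k-p)$. The source of $\Phi$ is smooth of dimension $\dim X+2(k+p)$, so the rank is at least $2n$. This proves Claim 2.

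\smallskip
The function $f_2(v_1)$ vanishes on the image of $\Phi$, because $v_1\in E$ and $f_2\in E^\perp$. By Claim 2 it vanishes on all of $\Lambda\times\Lambda$. This says that $L_E\subset F^\perp$ for every $E\in X^\circ$. Thus
$$K_E\subset E\cap F,\qquad L_E\subset(E+F)^\perp .$$
In particular $\dim(E\cap F)\ge k$ on $X^\circ$, and hence on its closure $X$. For general $E$, (S2) gives $(E\cap F)\otimes(E+F)^\perp\subset N_E$. Both inclusions above are then equalities, since otherwise the block of size $(k,p)$ would not be unique. So $\dim F=k+(n-p)-m=\ell+k-p$.
\end{proof}

\section{Schur rigidity}

The corners of $\ba=(p_1^{q_1},\dots,p_r^{q_r})$ are the boxes $(k_i,p_i)$ with $k_i=q_1+\dots+q_i$. With $p_{r+1}=0$, the multiplicities $q'_i$ of the conjugate are the differences $p_i-p_{i+1}$ in reverse order. So the hypothesis $q_i,q'_i\ge2$ says exactly that every corner is thick, and the Theorem of the Introduction takes the following form.

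\begin{thm}\label{main}
If every corner of $\ba$ is thick, then every irreducible subvariety $X\subset Gr(m,n)$ with $[X]\in\BZ[\sigma_{\ba}]$ is a Schubert variety of type $\ba$.
\end{thm}

\begin{proof}
Let $F_i$ be the subspace given by Proposition \ref{corner} for the corner $(k_i,p_i)$. By Lemma \ref{nest}, each $K_E$ for this corner lies in the $K_E$ for the next one, so $F_1\subset\dots\subset F_r$. Choose a complete flag $V_\bullet$ with $V_{\ell+k_i-p_i}=F_i$. Every $E\in X$ satisfies $\dim(E\cap F_i)\ge k_i$ for all $i$, and these conditions at the corners define $\sigma_{\ba}$. Hence $X\subset\sigma_{\ba}$. Both varieties are irreducible and they have the same dimension, so they are equal.
\end{proof}

\begin{rk}
The same proof gives the sharp form of the Theorem for Grassmannians, due to Robles and The \cite{RT}: one may allow $q_1=1$ when $p_1=\ell$, and $p_r=1$ when $k_r=m$.

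First note that $F^\perp$ is spanned by the $L_E$ in Proposition \ref{corner}. Indeed, their span $F'$ lies in $F^\perp$, and $F\times F'$ contains $\Lambda$, which has dimension $n$.

Now embed $Gr(m,V)$ in $Gr(m+1,V\oplus\BC x\oplus\BC y)$ by $E\mapsto\tilde E=E\oplus\BC x$. The image of $X$ has class $c[\sigma_{\tilde\ba}]$, where $\tilde\ba=(\ell+1,a_1+1,\dots,a_m+1)$. Under the weaker hypothesis, the boxes $(k_i+1,p_i+1)$ are consecutive thick corners of $\tilde\ba$. They give nested subspaces $\tilde F_i$ of dimensions $\ell+k_i-p_i+1$ with $\dim(\tilde E\cap\tilde F_i)\ge k_i+1$. Since $\tilde F_i$ is spanned by subspaces of the $\tilde E$, and $\tilde F_i^\perp$ by subspaces of the $\tilde E^\perp$, we have $\BC x\subset\tilde F_i\subset V\oplus\BC x$. So $\tilde F_i=F_i\oplus\BC x$ with $F_i\subset V$, and we conclude as before.
\end{rk}

\begin{rk}
Claim 2 shows why repeated parts matter. Let $m\ge2$ and $\ba=(p)$ with $p<\ell$, and let $Y\subset V$ be a nonlinear irreducible cone of dimension $\ell+1-p$. The $m$-planes that meet $Y\setminus\{0\}$ form an irreducible subvariety representing a multiple of $[\sigma_{\ba}]$. The block $K_E\otimes L_E$ still exists, and $\Lambda$ is the conormal variety of $Y$. But $K_E$ is a line, so two general points of $\Lambda$ do not come from the same $E$.
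\end{rk}

\end{document}
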